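\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\OO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\one{\mathbf 1}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\GL{GL}

\begin{document}

\title{Irreducible principal polarizations on products of isogenous elliptic curves and indecomposability of Hermitian lattices}
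\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study which products $E_1\times\dots\times E_n$ of isogenous complex elliptic curves carry a principal polarization with irreducible theta divisor. We prove that for $n\ge 14$ all of them do, with or without complex multiplication, whereas exceptions exist in every dimension from $2$ to $13$. The proof rests on a construction of indecomposable Hermitian lattices with prescribed elementary divisors. We also show that the exceptions of dimension at least $3$ have effectively bounded isogeny degrees and discriminants.
\end{abstract}

\section*{Introduction}

A principal polarization on a complex abelian variety $X$ is called \emph{irreducible} if its theta divisor is irreducible. Equivalently, the polarized variety is not a product of two principally polarized abelian varieties of positive dimension. A product
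\[
X=E_1\times\dots\times E_n,\qquad n\ge 2,
\]
of mutually isogenous elliptic curves comes with a reducible principal polarization. The question treated here is whether it also carries an irreducible one.

For $n=2$ this asks whether $X$ is a Jacobian. It was answered by Hayashida and Nishi \cite{HN} for curves with complex multiplication by a maximal order. Kani treated arbitrary orders in \cite{Kani1}, and curves without complex multiplication in \cite{Kani2}, where the answer depends on the degree of the isogeny and involves idoneal numbers.

In higher dimension, much is known about powers of a single curve. If $E$ has no complex multiplication, then the principal polarizations on $E^n$ correspond to positive definite unimodular lattices of rank $n$ (see \cite{Lange}). Indecomposable lattices of this kind exist exactly for $n=1,8,12$ and $n\ge14$, a result that goes back to Erd\H{o}s and Ko \cite{EK} and Kneser \cite{Kneser}. O'Meara \cite{OM2} constructed indecomposable lattices of given rank and determinant, and Hermitian analogues are due to Smith \cite{Smith}, Hoffmann \cite{Hoffmann} and Zhu \cite{Zhu}. For products of non-isomorphic curves without complex multiplication, Lange \cite{Lange} interpreted the number of principal polarizations in terms of class numbers. These results leave open whether there is a dimension beyond which \emph{every} product carries an irreducible principal polarization. We show that there is, and we determine it:

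\begin{introtheorem}\label{thm-main}
Let $n\ge2$. Every product of $n$ mutually isogenous elliptic curves carries an irreducible principal polarization if and only if $n\ge14$.
\end{introtheorem}

The polarization lives on the given product itself, and not merely on an isogenous variety. Below dimension $14$ we do not list the exceptions, but we show that there are few of them:

\begin{introtheorem}\label{thm-finite}
There is an effectively computable absolute constant $C$ with the following property. If $n\ge3$ and $X$ carries no irreducible principal polarization, then there are isogenies $E_1\to E_i$ of degree at most $C$ for all $i$, and $\End(E_1)$ is either $\Z$ or an order whose discriminant has absolute value at most $C$.
\end{introtheorem}

An abelian variety of dimension $n\ge2$ with maximal Picard number $n^2$ is a product of isogenous elliptic curves with complex multiplication \cite{Katsura}. So, taking all dimensions $n\ge3$ together, only finitely many abelian varieties of maximal Picard number lack an irreducible principal polarization. For curves without complex multiplication, Thm.~\ref{thm-finite} is related to Biermann's work \cite{Biermann} on lattices with trivial automorphism group in genera of large determinant. Our argument does not use the mass formula.

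To prove Thm.~\ref{thm-main} we pass from $X$ to the Hermitian lattice of homomorphisms from a fixed elliptic curve to $X$. For two factors without complex multiplication, Schmidt \cite{Schmidt} showed that the resulting binary form detects irreducibility. In general we have to prescribe all elementary divisors of this lattice, and not only its determinant. Over $\Z$, the existence theorem that we prove has the following consequence:

\begin{introtheorem}\label{thm-forms}
Let $n\ge14$, and let $t_1\mid t_2\mid\dots\mid t_n$ be positive integers. Then there is an indecomposable positive definite integral lattice of rank $n$ whose Gram matrix has the elementary divisors $t_1,\dots,t_n$.
\end{introtheorem}

The tools are classical: Watson's transformations \cite{Watson}, gluing along binary codes \cite{CS}, and Kneser's neighbours \cite{Kneser}. The main point is to choose the codes so that the glued lattice is indecomposable whatever its structure at the odd primes may be.

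All varieties are defined over the complex numbers. We write $K=\End(E_1)\otimes\Q$, which is $\Q$ or an imaginary quadratic field, and $\OO$ for its ring of integers.

\section{Preliminaries}

For a prime number $p$, a subscript $p$ denotes the tensor product with $\Z_p$. A \emph{Hermitian lattice} is a finitely generated $\OO$-module $M$ spanning a $K$-vector space $Y$ that carries a positive definite Hermitian form $h$. The form is linear in the first argument, and for $K=\Q$ it is just a symmetric bilinear form. We put $h(y)=h(y,y)$ and $M^*=\{y\in Y\mid h(y,M)\subset\OO\}$. If $J$ has rank one, then the fractional ideal spanned by $h(J,J)$ is generated by a positive rational number, the \emph{scale} of $J$.

By a \emph{projection} we mean a self-adjoint idempotent in $\End_K(Y)$. The lattice $M$ is \emph{indecomposable} if $0$ and $1$ are the only projections that map $M$ into itself. We will use the following standard facts (cf.\ \cite[\S81]{OM1}).
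\begin{itemize}
\item A lattice is determined by its completions, and these can be changed arbitrarily at finitely many primes.
\item A projection that preserves $M_p$ also preserves $M_p^*$.
\item Two $\OO$-lattices in $Y$ whose top exterior powers differ by a rational factor are isomorphic as $\OO$-modules (Steinitz).
\end{itemize}

Let $V=H_1(E_1,\Q)$, with the Riemann form $\psi$ of the principal polarization. We fix isogenies $E_1\to E_i$ of minimal degree $d_i$, the first one being the identity. They identify $H_1(E_i,\Z)$ with a lattice $\Lambda_i\subset V$ that contains $\Lambda_1$ with index $d_i$.

Every lattice $\Lambda'$ in $V^n=K^n\otimes_KV$ defines an abelian variety $X_{\Lambda'}=(V\otimes\R)^n/\Lambda'$. The homomorphisms between two such varieties are the matrices over $K$ that map one lattice into the other. A positive definite Hermitian form $h$ on $K^n$ gives the rational Riemann form
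\[
\psi_h(y\otimes v,y'\otimes v')=\psi\bigl(h(y,y')v,v'\bigr),
\]
and every polarization arises in this way (cf.\ \cite[Chp.~5]{BL}). If $\psi_h$ is unimodular on $\Lambda'$, then it is a principal polarization. It is irreducible if and only if $0$ and $1$ are the only projections of $(K^n,h)$ that preserve $\Lambda'$.

We denote the standard basis of $K^n$ by $\eps_1,\dots,\eps_n$. The variety $X$ and its product polarization are given by
\[
\Lambda=\bigoplus_i\eps_i\otimes\Lambda_i,\qquad h_0(y,y')=\sum_i d_iy_i\overline{y_i'}.
\]
Our polarizations will be constructed on other lattices, so we need a way to recognize $X$.

\begin{lemma}\label{lem-approx}
Let $\Lambda'\subset V^n$ be a lattice such that for every prime $p$ we have $\Lambda'_p=g_p\Lambda_p$ with $g_p\in\SL_n(K_p)$. Then $X_{\Lambda'}\cong X$.
\end{lemma}

\begin{proof}
The stabilizer of $\Lambda_p$ in $\SL_n(K_p)$ is open. For almost all $p$ it equals $\SL_n(\OO_p)$ and contains $g_p$. By strong approximation for $\SL_n$, there is a $\gamma\in\SL_n(K)$ such that $\gamma^{-1}g_p$ stabilizes $\Lambda_p$ for all $p$. Hence $\gamma\Lambda=\Lambda'$.
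\end{proof}

\section{Hermitian lattices attached to $X$}

The aim of this section is to reduce the existence part of Thm.~\ref{thm-main} to a statement about lattices with squarefree scales.

\begin{definition}
Let $J_1,\dots,J_n$ be Hermitian lattices of rank one with scales $t_1,\dots,t_n$. A Hermitian lattice $(N,h)$ has the \emph{shape} $(J_1,\dots,J_n)$ if
\begin{enumerate}
\item[(a)] $N$ is isomorphic to $J_1\oplus\dots\oplus J_n$ as an $\OO$-module, and
\item[(b)] for every prime $p$, the $\OO_p$-module $N_p$ has an orthogonal basis $y_1,\dots,y_n$ with $h(y_i)\in t_i\Z_p^\times$.
\end{enumerate}
\end{definition}

Fix an $\OO$-stable lattice $\Lambda_0\subset V$. To a lattice $\Lambda'\subset V^n$ we attach the $\OO$-lattice
\[
M(\Lambda')=\{y\in K^n\mid y\otimes\Lambda_0\subset\Lambda'\}.
\]
Its elements are the homomorphisms from the elliptic curve defined by $\Lambda_0$ to $X_{\Lambda'}$. The construction commutes with completion and with the action of $\GL_n(K_p)$. For the product we get
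\[
M(\Lambda)=J_1\oplus\dots\oplus J_n,\qquad J_i\subset K\eps_i,
\]
and we equip $J_i$ with the form $h_0$. After replacing $\Lambda_0$ by a multiple, we may assume that the scales of the $J_i$ are integers.

\begin{proposition}\label{prop-reduction}
If there is an indecomposable Hermitian lattice of shape $(J_1,\dots,J_n)$, then $X$ carries an irreducible principal polarization.
\end{proposition}

\begin{proof}
By (a) we can write the given lattice as $(M,h)$, where $M=M(\Lambda)$ and $h$ is a new form on $K^n$. For each $p$, choose generators $b_i$ of $J_{i,p}$ and a basis $y_1,\dots,y_n$ as in (b). The map $g_p\colon b_i\mapsto y_i$ is an automorphism of $M_p$, so its determinant is a unit. Multiplying $y_1$ by a unit, we achieve $\det g_p=1$.

For almost all $p$ we have $M_p=\OO_p^n$ and $\Lambda_p=\Lambda_{0,p}^n$, so that $g_p\Lambda_p=\Lambda_p$. Therefore the $g_p\Lambda_p$ are the completions of a lattice $\Lambda'$, and $X_{\Lambda'}\cong X$ by Lemma~\ref{lem-approx}.

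The pull-back of $h$ under $g_p$ is a diagonal form whose $i$-th entry lies in $d_i\Z_p^\times$. Since $d_i\psi$ is unimodular on $\Lambda_i$, it follows that $\psi_h$ is unimodular on every $\Lambda'_p$. So $\psi_h$ is a principal polarization on $X_{\Lambda'}$.

Finally, $M(\Lambda')_p=g_pM_p=M_p$ for all $p$. A projection of $(K^n,h)$ that preserves $\Lambda'$ thus preserves $M(\Lambda')=M$, and hence it is $0$ or $1$.
\end{proof}

The next lemma removes square factors from the scales by a version of Watson's transformations \cite{Watson}.

\begin{lemma}\label{lem-squarefree}
Let $J_1,\dots,J_n$ be Hermitian lattices of rank one with scales $m_i^2\delta_i$, where $m_i$ and $\delta_i$ are positive integers and $\delta_i$ is squarefree. If there is an indecomposable lattice of shape $(m_1^{-1}J_1,\dots,m_n^{-1}J_n)$, then there is one of shape $(J_1,\dots,J_n)$.
\end{lemma}

\begin{proof}
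Let $N$ be the given lattice. For each $p$ choose a basis $y_1,\dots,y_n$ of $N_p$ as in (b), and define $M\subset N$ by $M_p=\bigoplus_i m_i\OO_py_i$. The top exterior powers of $M$ and $N$ differ by the factor $m_1\cdots m_n$, so $M$ has the shape $(J_1,\dots,J_n)$. We claim that
\[
N=\sum_{k\ge1}\bigl(k^{-1}M\cap kM^*\bigr).
\]
Indeed, $M_p^*=\bigoplus_i(m_i\delta_i)^{-1}\OO_py_i$. So the completion of the $k$-th summand is $\bigoplus_ip^{a_i}\OO_py_i$ with
\[
a_i=\max\{v_p(m_i)-v_p(k),\ v_p(k)-v_p(m_i)-v_p(\delta_i)\}.
\]
This number is non-negative because $v_p(\delta_i)\le1$, and it vanishes for $k=m_i$. This proves the claim. Consequently every projection that preserves $M$ preserves $N$.
\end{proof}

\section{Existence of irreducible principal polarizations on $X$}

We now construct the required lattices. They will agree with an orthogonal sum at all odd primes, and at the prime $2$ they will be glued along a binary code.

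We identify words in $\F_2^r$ with subsets of $\{1,\dots,r\}$, and we write $\one$ for the word of weight $r$. The space $\F_2^r$ carries its standard bilinear form.

\begin{lemma}\label{lem-code}
Let $k\in\{2,3\}$, and let $U$ be an $\F_2$-vector space of dimension $2k$ with a non-degenerate alternating form. Let $r$ and $w$ be integers with $r\ge7$ and $3\le w\le k+r/2$. Then the orthogonal sum $\F_2^r\oplus U$ contains a totally isotropic subspace $W$ of dimension $w$ with the following properties:
\begin{enumerate}
\item[\rm(i)] $W\cap U=0$.
\item[\rm(ii)] Every non-zero word in $W\cap\F_2^r$ has weight at least $4$.
\item[\rm(iii)] If $T\subset\{1,\dots,r\}$ is non-empty, then $W$ is not stable under the map $(c,u)\mapsto(c\cap T,0)$.
\item[\rm(iv)] If $w<k+r/2$, then $(\one,0)\notin W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\ge8$ be the even one of the numbers $r$ and $r+1$, and put $m=\rho/2-k\ge1$. We divide $\{1,\dots,\rho\}$ into \emph{blocks}, each of which is a non-empty union of some of the pairs $\{1,2\},\dots,\{\rho-1,\rho\}$. If $m$ is odd, we take $m+1$ blocks and regard them as one group. If $m$ is even, we take $m+2$ blocks and divide them into two groups, each with a positive even number of blocks. There are enough pairs for this, since $m+2\le\rho/2$.

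Let $\cK\subset\F_2^\rho$ consist of the unions of blocks that use an even number of blocks from each group. This code has dimension $m$, it is self-orthogonal, and its non-zero words have weight at least $4$. It contains the word of weight $\rho$, so all words of $\cK^\perp$ have even weight. Therefore $\cK^\perp/\cK$ is a non-degenerate alternating space of dimension $\rho-2m=2k$. Hence there is a linear map $\varphi\colon\cK^\perp\to U$ with kernel $\cK$ that preserves the forms. We will take
\[
W=\{(c,\varphi(c))\mid c\in\cC\}
\]
for a suitable subspace $\cC\subset\cK^\perp\cap\F_2^r$ of dimension $w$. Any such $W$ is totally isotropic and satisfies (i) and (ii).

Call a word \emph{odd} if it meets every block in an odd number of elements. Odd words and unions of pairs lie in $\cK^\perp$. Let $c_0$ be a word that contains exactly one element of each block, one of these being $\rho-1$. Put $a=\{1,\dots,\rho-2\}$ and $b=\{3,\dots,\rho\}$, and set
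\[
\cC_0=\langle c_0,a\rangle\ \text{ if $r$ is odd},\qquad
\cC_0=\langle c_0,a,b\rangle\ \text{ if $r$ is even}.
\]
Then $\cC_0\subset\cK^\perp\cap\F_2^r$. Its odd words $c_0$, $c_0+a$ and, for even $r$, $c_0+b$ cover $\{1,\dots,r\}$.

If $r$ is odd, then $\cK^\perp\cap\F_2^r$ has dimension at least $k+(r-1)/2\ge w$ and does not contain $\one$. If $r$ is even, then it has dimension $k+r/2$. In this case $\one\notin\cC_0$, because $\one$ is not odd and differs from $0$, $a$, $b$ and $a+b$. In both cases we can extend $\cC_0$ to a subspace $\cC$ of dimension $w$ such that (iv) holds.

Suppose that (iii) fails for some $T$, and choose an odd word $c\in\cC$ that meets $T$. Then $c\cap T$ is a non-zero word of $\cK$, so $c$ contains a whole block. This is impossible, since blocks have even size.
\end{proof}

\begin{proposition}\label{prop-glue}
Let $n\ge14$ and $0\le s\le n$. Let $(J_i,h_i)$, for $1\le i\le n$, be Hermitian lattices of rank one whose scales are odd integers, and let $J_i'$ be $J_i$ with the form $2h_i$. Then there is an indecomposable Hermitian lattice of shape $(J_1',\dots,J_s',J_{s+1},\dots,J_n)$.
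\end{proposition}

\begin{proof}
Put $Y=\bigoplus_iKJ_i$. Choose generators $b_i$ of $J_{i,2}$ and let $u_i=h_i(b_i)\in\Z_2^\times$. We will find a form $h=\sum_i2^{a_i}h_i$ on $Y$, with $a_i\in\Z$, and a $\Z_2$-lattice $L\subset\bigoplus_i\Q_2b_i$ such that
\begin{enumerate}
\item[(A)] $L$ has an orthogonal basis in which $n-s$ vectors have norm in $\Z_2^\times$ and $s$ vectors have norm in $2\Z_2^\times$, and
\item[(B)] the lattice $N\subset Y$ with $N_2=L\otimes\OO$ and $N_p=\bigoplus_iJ_{i,p}$ for $p\ne2$ is indecomposable.
\end{enumerate}
The top exterior powers of $N$ and $\bigoplus_iJ_i$ then differ by a power of $2$, so $N$ has the required shape.

Replacing $(L,h)$ by $(L^*,2h)$ exchanges $s$ and $n-s$, and it does not change the set of projections that preserve $N$. So we may assume that $s\le n/2$. We put
\[
\nu=\begin{cases}6&\text{if $n-s$ is even},\\ 7&\text{if $n-s$ is odd},\end{cases}
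\qquad r=n-\nu\ge7,\qquad k=\nu-4.
\]
At least seven of the $u_i$ are congruent modulo $4$. As (A) and (B) do not depend on the order of the $J_i$, we may assume that $u_{r+1}\equiv\dots\equiv u_n \pmod 4$. We use the form
\[
h=\frac12\sum_{i\le r}h_i+\sum_{i>r}h_i.
\]

\emph{Step 1: Construction of $L$.}
Let $\cD\subset\F_2^\nu$ be the simplex code if $\nu=7$, and the code spanned by $111100$ and $001111$ if $\nu=6$. It is self-orthogonal of dimension $k$, all its non-zero words have weight $4$, and any two coordinates lie in a common word. In $R=\bigoplus_{i>r}\Z_2b_i$ consider
\[
D=\{y\in R\mid (y\bmod 2)\in\cD^\perp\},\qquad\text{with dual}\qquad
D^*=\tfrac12\{y\in R\mid (y\bmod2)\in\cD\}.
\]
Then $U=D^*/D$ is an $\F_2$-vector space of dimension $2k$, with the non-degenerate form $\beta=2h\bmod2$. This form is alternating, because our assumption on the $u_i$ gives $h(y)\equiv0\pmod4$ for all $y\in2D^*$.

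The lattice $F=\bigoplus_{i\le r}\Z_2b_i$ is the dual of $2F$, and $\beta=2h\bmod 2$ is the standard form on $F/2F=\F_2^r$. The number
\[
w=\frac{r+2k-s}{2}=\frac{n+\nu-8-s}{2}
\]
is an integer. It satisfies $w\ge n/4-1>2$ and $w\le k+r/2$. We take $W$ as in Lemma~\ref{lem-code} and define $L$ to be its preimage in $F\oplus D^*$.

\emph{Step 2: Proof of {\rm(A)}.}
Since $W$ is totally isotropic, $L$ is integral, and $L^*/L=W^\perp/W$ is an $\F_2$-vector space of dimension $r+2k-2w=s$. So $L$ is the orthogonal sum of a unimodular lattice $L'$ and a lattice $L''$ of rank $s$ on which $h/2$ is unimodular. A unimodular $\Z_2$-lattice that contains a vector of odd norm has an orthogonal basis \cite[93:15]{OM1}. It therefore suffices to find such vectors in $(L',h)$ and, if $s>0$, in $(L'',h/2)$.

The code $\cD$ does not contain the word of weight $\nu$, so $\cD^\perp$ contains a word of odd weight. Thus $D\subset L$ contains a vector of odd norm, and then so does $L'$.

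For all $x\in\F_2^r\oplus U$ we have $\beta(x,x)=\beta(x,(\one,0))$. If $s>0$, then $(\one,0)\notin W$ by (iv), so $\beta$ is not alternating on $W^\perp/W$. This says that $(L'',h/2)$ contains a vector of odd norm.

\emph{Step 3: A projection that preserves $N$ preserves the first $r$ coordinate lines.}
For a linear map $\alpha\colon KJ_i\to KJ_j$, let $\alpha^\dagger$ be its adjoint with respect to $h_i$ and $h_j$, and put $|\alpha|^2=\alpha^\dagger\alpha\in\Q_{\ge0}$. We call $\alpha$ \emph{integral} if $\alpha(J_i)\subset J_j$ and $\alpha^\dagger(J_j)\subset J_i$. In that case $|\alpha|^2$ is an integer. If in addition $\alpha(b_i)\in2\OO_2b_j$, then this integer is divisible by $4$, since $u_i$ and $u_j$ are units.

Let $\pi$ be a projection that preserves $N$, with components $\pi_{ji}\colon KJ_i\to KJ_j$. Fix $i\le r$, and put $\alpha_j=2\pi_{ji}$ for $j\le r$ and $\alpha_j=4\pi_{ji}$ for $j>r$. As $\pi$ is self-adjoint for $h$, we have $\alpha_j^\dagger=2\pi_{ij}$ for all $j$. The inclusions
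\[
\bigoplus_j2J_j\ \subset\ N\ \subset\ \bigoplus_{j\le r}J_j\oplus\bigoplus_{j>r}\tfrac12J_j
\]
show that all $\alpha_j$ are integral. In particular the real number $\alpha_i$ is an integer. For $x\in KJ_i$, the identity $h(\pi x,\pi x)=h(\pi x,x)$ becomes
\[
2\sum_{j\le r,\ j\ne i}|\alpha_j|^2+\sum_{j>r}|\alpha_j|^2=2\alpha_i(2-\alpha_i).
\]
If $\alpha_i\in\{0,2\}$, then all other $\alpha_j$ vanish, as desired. Otherwise $\alpha_i=1$, the right-hand side equals $2$, and there are two cases.

Suppose first that $\alpha_j\ne0$ for some $j\le r$ with $j\ne i$. Then all remaining terms vanish, and $\pi(2b_i)=b_i+\alpha_j(b_i)\in N_2$. This gives a non-zero element of $W\otimes\OO$ that is supported on the coordinates $i$ and $j$ and has no component in $U$. Expanding it in a $\Z$-basis of $\OO$, we obtain a contradiction to (ii).

In the other case $\sum_{j>r}|\alpha_j|^2=2$, so at most two of the $\alpha_j$ with $j>r$ are non-zero. The component $\frac12\sum_{j>r}\alpha_j(b_i)$ of $\pi(2b_i)$ lies in $D^*\otimes\OO$. So $(\alpha_j(b_i))_{j>r}$ reduces modulo $2$ to an element of $\cD\otimes\OO$ of weight at most $2$, which must be zero. But then $|\alpha_j|^2$ is divisible by $4$ for all $j>r$, again a contradiction.

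\emph{Step 4: Proof of {\rm(B)}.}
By Step 3, $\pi$ preserves $Y'=\bigoplus_{i>r}KJ_i$, and hence the lattice $N\cap Y'$. By (i), the completion of this lattice at $2$ is $D\otimes\OO$. Therefore $\pi$ also preserves the lattice $N'\subset Y'$ with $N'_2=2D^*\otimes\OO$ and $N'_p=\bigoplus_{i>r}J_{i,p}$ for $p\ne2$. It satisfies
\[
\bigoplus_{j>r}2J_j\subset N'\subset\bigoplus_{j>r}J_j.
\]
For fixed $i>r$, the maps $\alpha_j=2\pi_{ji}$ with $j>r$ are therefore integral, and
\[
\sum_{j>r,\ j\ne i}|\alpha_j|^2=\alpha_i(2-\alpha_i).
\]
If $\alpha_i=1$, then $\pi(2b_i)$ yields a non-zero word of weight at most $2$ in $\cD$, which does not exist. So $\alpha_i\in\{0,2\}$, and $\pi$ is the projection onto a set $T\subset\{1,\dots,n\}$ of coordinates.

This projection preserves $\cD$. Since all non-zero words of $\cD$ have the same weight, each of them is contained in $T$ or disjoint from $T$. As any two of the last $\nu$ coordinates lie in a common word, $T$ contains all of them or none. Passing to $1-\pi$ if necessary, we get $T\subset\{1,\dots,r\}$. Now (iii) shows that $T$ is empty.
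\end{proof}

Combining the proposition with the results of the previous section, we obtain:

\begin{theorem}\label{thm-shape}
Let $n\ge14$, and let $J_1,\dots,J_n$ be Hermitian lattices of rank one with integral scales. Then there is an indecomposable Hermitian lattice of shape $(J_1,\dots,J_n)$. In particular, $X$ carries an irreducible principal polarization.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-squarefree} we may assume that the scales are squarefree. We order the lattices so that exactly the first $s$ have even scale, divide their forms by $2$, and apply Prop.~\ref{prop-glue}. The last assertion follows from Prop.~\ref{prop-reduction}.
\end{proof}

For $\OO=\Z$, condition (b) determines the elementary divisors of the Gram matrix. So Thm.~\ref{thm-forms} is a special case.

\section{Products without irreducible principal polarizations}

It remains to look at the dimensions below $14$. We first show that each of them has an exception, which completes the proof of Thm.~\ref{thm-main}. For this we need the classification of unimodular lattices of small rank.

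\begin{theorem}[\cite{Kneser}]\label{thm-kneser}
Every positive definite unimodular $\Z$-lattice of rank at most $13$ is isometric to $\Z^a$, $\mathsf E_8\oplus\Z^a$ or $\mathsf D_{12}^+\oplus\Z^a$ for some $a\ge0$. The lattices $\mathsf E_8$ and $\mathsf D_{12}^+$ have minimum $2$.
\end{theorem}

\begin{proposition}
Let $E$ be an elliptic curve without complex multiplication, let $E\to E'$ be an isogeny of degree $2$, and let $2\le n\le13$. Put $X=E^n$ if $n\notin\{8,12\}$, and $X=E^{n-1}\times E'$ if $n\in\{8,12\}$. Then every principal polarization on $X$ is reducible.
\end{proposition}

\begin{proof}
Let $\psi_h$ be a principal polarization on $X$, and let $M$ be $\Z^n$ with the form $h$. The lattice $M\otimes\Lambda_1$ has index $1$ or $2$ in $\Lambda$, respectively. Hence $M$ is integral of determinant $1$ or $2$, respectively. It is enough to find $y\in M$ with $h(y)=1$, because then $y\otimes\Lambda_1$ is a unimodular sublattice of $\Lambda$ and splits off.

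For $n\notin\{8,12\}$ such a vector exists by Thm.~\ref{thm-kneser}. For $n\in\{8,12\}$, form the orthogonal sum $M\oplus\Z v$ with a vector $v$ of norm $2$, and adjoin $x+v/2$, where $x\in M^*\setminus M$. Since $h(x)\equiv\frac12\pmod\Z$, this gives a unimodular lattice of rank $9$ or $13$ in which $M=v^\perp$. In Thm.~\ref{thm-kneser} the number $a$ is then odd. The vector $v$ involves either none or exactly two of the $a$ basis vectors of $\Z^a$. So one of these vectors lies in $M$.
\end{proof}

We now turn to Thm.~\ref{thm-finite}. Let $\Delta$ be the discriminant of $\End(E_1)$, with $\Delta=1$ if $E_1$ has no complex multiplication. When the degrees or the discriminant are large, a single neighbour of the product polarization is already irreducible.

\begin{proposition}\label{prop-neighbour}
Let $n\ge3$, let $\ell\ge7$ be a prime that does not divide $\Delta d_1\cdots d_n$, and put $B=\ell^4/4$. If $X$ carries no irreducible principal polarization, then
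\[
d_i\le B^{n-1}\ \text{ for all } i,\qquad |\Delta|\le4B^{2n-1}.
\]
\end{proposition}

\begin{proof}
We use the form $h=h_0$. The prime $\ell$ is unramified in $K$, the lattice $L=\OO_\ell^n$ is unimodular, and $\Lambda_\ell=L\otimes_{\OO_\ell}\Lambda_{1,\ell}$.

Let $a\in L$ be a vector with $h(a)=0$ all of whose coordinates are units; it will be chosen below. Complete it to a hyperbolic pair $a,a^*$ in $L$. Let $g$ send $a$ to $a/\ell$ and $a^*$ to $\ell a^*$, and let it fix their orthogonal complement. This is an isometry of determinant $1$, and
\[
gL=\{x\in L\mid h(x,a)\in\ell\OO_\ell\}+\OO_\ell\, a/\ell.
\]
Define $\Lambda'$ by $\Lambda'_\ell=g\Lambda_\ell$ and $\Lambda'_p=\Lambda_p$ for $p\ne\ell$. Then $\psi_h$ is a principal polarization on $X_{\Lambda'}$, and $X_{\Lambda'}\cong X$ by Lemma~\ref{lem-approx}. By assumption there is a projection $\pi\ne0,1$ that preserves $\Lambda'$, and hence $gL$.

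Since $\ell\Lambda\subset\Lambda'\subset\ell^{-1}\Lambda$, the entries $\ell^2\pi_{ji}$ are homomorphisms $E_i\to E_j$. From $h(\pi\eps_i)=h(\pi\eps_i,\eps_i)$ we get
\[
\sum_{j\ne i}\deg(\ell^2\pi_{ji})=\ell^4\pi_{ii}(1-\pi_{ii})\le B. \tag{$\ast$}
\]

We claim that $\pi$ cannot preserve a lattice of the form
\[
P=\{x\in L\mid h(x,\Pi)\subset\ell\OO_\ell\}=\ell\Pi\oplus\Pi^\perp,
\]
where $\Pi\subset L$ is a unimodular sublattice. Otherwise $\pi$ would preserve $P+\ell P^*=L$, and therefore $\Lambda$. Its diagonal entries would then be integers, so by $(\ast)$ it would be a projection onto a set of coordinates. It would also preserve $\ell gL+\ell L=\OO_\ell a+\ell L$. As all coordinates of $a$ are units, this forces $\pi\in\{0,1\}$, and the claim follows.

We now show that if one of the asserted inequalities fails, then $a$ can be chosen so that $\pi$ does preserve such a lattice.

\emph{Case 1: $d_i>B^{n-1}$ for some $i$.}
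Join two indices if the corresponding curves admit an isogeny of degree at most $B$. By minimality of $d_i$ this graph is disconnected. So there is a partition $\{1,\dots,n\}=I\sqcup I'$ into non-empty sets with no edges between them, and we may assume that $|I'|\ge2$.

A non-degenerate diagonal binary form over $\F_\ell$ takes each non-zero value at $\ell\pm1\ge6$ points, of which at most four have a zero coordinate. By induction, a non-degenerate diagonal form in at least two variables takes each non-zero value at a point with no zero coordinate. Using Hensel's lemma, we can therefore choose $a=a_I+a_{I'}\in\Z_\ell^I\oplus\Z_\ell^{I'}$ with unit coordinates such that $h(a_I)=-h(a_{I'})$ is a unit.

By $(\ast)$, the projection $\pi$ preserves $K^I$ and $K^{I'}$. So it preserves
\[
(gL\cap K_\ell^I)\oplus(gL\cap K_\ell^{I'}).
\]
An element of $gL$ with a zero coordinate lies in $L$. Hence this is the lattice $P$ for $\Pi=\OO_\ell a_I\oplus\OO_\ell a_{I'}$, a contradiction.

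\emph{Case 2: $d_i\le B^{n-1}$ for all $i$, and $|\Delta|>4B^{2n-1}$.}
Here $K$ is imaginary quadratic. The norm $\OO_\ell^\times\to\Z_\ell^\times$ is surjective, so there are units $a_i$ with $\sum_id_ia_i\bar a_i=0$. We may multiply $a_1$ by any unit of norm one. These units have $\ell\pm1\ge6$ residues modulo $\ell$, and $\sum_id_ia_i^2$ fails to be a unit for at most four of them. So we can arrange that $h(a,\bar a)=\sum_id_ia_i^2$ is a unit. Then $\Pi=\OO_\ell a+\OO_\ell\bar a$ is unimodular of rank two.

For $i\ne j$, compose $\ell^2\pi_{ji}$ with the fixed isogeny $E_1\to E_i$ and with the dual of $E_1\to E_j$. By $(\ast)$, the resulting endomorphism $d_j\ell^2\pi_{ji}$ of $E_1$ has degree at most $B^{2n-1}<|\Delta|/4$, so it is an integer. Thus $\pi$ has rational entries and preserves $gL\cap\overline{gL}$. Since $a$ and $\bar a$ are linearly independent modulo $\ell$, this intersection is contained in $L$. It therefore equals $P$, which is again a contradiction.
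\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm-finite}]
By Thm.~\ref{thm-shape} we have $n\le13$. Let $\ell$ be the smallest prime $\ge7$ that does not divide $\Delta d_1\cdots d_n$. Since $d_1=1$, Prop.~\ref{prop-neighbour} gives
\[
\prod_{7\le p<\ell}p\ \le\ |\Delta|\,d_1\cdots d_n\ \le\ 4B^{2n-1+(n-1)^2}\ \le\ \ell^{4n^2}\ \le\ \ell^{676}.
\]
By Chebyshev's estimate the left-hand side grows exponentially in $\ell$, with effective constants. So $\ell$ is effectively bounded, and hence so are $|\Delta|$ and the $d_i$.
\end{proof}

\end{document}
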